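\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{geometry,float,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\providecommand{\keywords}[1]{\textbf{\textit{key words: }} #1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Zp}{\mathbb{Z}_p}
\DeclareMathOperator{\rank}{rank}

\title{Hardness of approximate counting for a problem that can be sampled exactly on every input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we study sampling and approximate counting for problems that are not self-reducible. Dyer, Goldberg and Jerrum asked whether, under any reasonable complexity assumption, a problem in $\#\mathrm P$ can have a fully polynomial approximate sampler but no fully polynomial randomized approximation scheme (FPRAS). We show that it can. We construct a polynomial time relation whose solutions can be sampled exactly uniformly on every input, with no promise, although their number cannot be approximated within a factor of two. The result follows from three standard conjectures: subexponential hardness of the decisional linear problem, derandomization of polynomial time, and the nonexistence of an optimal proof system. Under the same conjectures, for every $\epsilon>0$ we construct a polynomial time decidable class of Ising models on $n$ spins for which the Gibbs sampler mixes in $n^{1+\epsilon}$ steps from every state, while the normalizing constant cannot be approximated within a factor of $2^{n^{1-\epsilon}}$. The same holds for marginal likelihoods in a Bayesian linear model.
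\end{abstract}

\keywords{Approximate counting, Drift function, Gibbs sampler, Ising model, Marginal likelihood, Proof systems, Self-reducibility, Uniform generation}

\section{Introduction}
\label{sec_intro}

Two computational tasks arise for a large finite set, or for a distribution known up to a constant. One is to draw a random element, and the other is to estimate the size of the set or the constant. Most randomized algorithms for the second task are built on algorithms for the first. Here we ask whether this is always possible.

Let $R$ be a relation on binary strings that is decidable in polynomial time, and suppose that $(x,y)\in R$ implies that $|y|$ is at most a fixed polynomial in $|x|$. Put
\[
R(x)=\{y:(x,y)\in R\},\qquad N(x)=|R(x)|.
\]
The functions $N$ of this form make up the class $\#\mathrm P$. A \emph{fully polynomial approximate sampler} (FPAS) takes $x$ and $\delta>0$, runs in time polynomial in $|x|$ and $\log(1/\delta)$, and returns a draw within total variation distance $\delta$ of the uniform distribution on $R(x)$. A randomized algorithm \emph{approximates $N$ within a factor $K$} if, on every input, its output lies in $[N(x)/K,KN(x)]$ with probability at least $3/4$. An FPRAS does this for $K=1+\delta$ in time polynomial in $|x|$ and $1/\delta$.

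\cite{JVV} proved that a self-reducible relation has an FPAS if and only if it has an FPRAS. \cite{SJ} developed the connection with rapidly mixing Markov chains, and \cite{DG} weakened the requirement of self-reducibility. \cite{DGJ} reduced counting to sampling for $H$-colourings. They also recorded an observation of Brightwell and Goldberg: if discrete logarithms are hard, then some problem in $\#\mathrm P$ has an FPRAS but no FPAS. They left open whether, under any reasonable complexity assumption, some problem in $\#\mathrm P$ has an FPAS but no FPRAS. More recently, \cite{BS} obtained a polynomial gap between the sample complexities of the two tasks when the algorithm sees draws from a proposal distribution. That result does not concern running time on explicit inputs, and as far as we know the question has remained open.

Our first contribution is a positive answer. The delicate point is that the sampler must be correct on \emph{every} input. A hidden algebraic structure can make the size of a set hard to estimate, but an input that merely pretends to have this structure defeats the sampler. We therefore require each input to carry a perfectly sound certificate, and we must show that the certificate does not give away the count. For this we adapt the idea behind the effectively zero-knowledge proofs of \cite{Ilango}.

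The same question arises in Markov chain Monte Carlo. An \emph{Ising model} on $n$ spins is the distribution on $\{0,1\}^n$ given by
\begin{equation}
\label{eq_ising}
\mu(\sigma)=\frac{2^{-H(\sigma)}}{Z},\qquad
H(\sigma)=h_0+\sum_{i=1}^n h_i\sigma_i+\sum_{i<j}J_{ij}\sigma_i\sigma_j ,
\end{equation}
where the coefficients are integers and $Z=\sum_\sigma 2^{-H(\sigma)}$. General methods for estimating $Z$ use samples from other distributions besides $\mu$. The method of \cite{Chib} uses conditional distributions, while path sampling \citep{GM} and simulated annealing \citep{SVV} use a sequence of intermediate distributions. One might hope that rapid mixing of the Gibbs sampler for $\mu$ alone is enough. Circuits and cryptographic problems have been encoded in Markov random fields to prove hardness of testing and learning \citep{BMV,RV}. For the present purpose the encoding must also make the Gibbs sampler fast from every state. Our second contribution is such an encoding, which uses latent variables and a drift function. It shows that nearly linear mixing time does not make $Z$ approximable, even very crudely.

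Section~\ref{sec_assume} states our assumptions. Section~\ref{sec_sampler} defines the relation and its sampler, and section~\ref{sec_hard} gives the separation. Ising models and marginal likelihoods are treated in section~\ref{sec_gibbs}, and open questions are collected in section~\ref{sec_disc}. The two theorems are proved in the appendices.

\section{Complexity assumptions}
\label{sec_assume}

We work with a polynomial time decidable set of \emph{group descriptions} $\gamma=(p,G,G_T,e,g)$. In each description, $p\ge5$ is prime, $G$ and $G_T$ are groups of order $p$, $g$ generates $G$, and $e:G\times G\to G_T$ is a nondegenerate bilinear map. Group elements have unique encodings of a fixed length. Given $\gamma$, one can recognize these encodings and compute the group operations and $e$ in deterministic polynomial time. A randomized polynomial time algorithm $\mathsf{Gen}(1^\lambda)$ returns a description for the security parameter $\lambda$. Supersingular elliptic curves over prime fields are the usual example \citep{BF}. We write $[a]=g^a$ for $a\in\Zp$, and apply this notation entrywise to vectors and matrices.

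The \emph{advantage} of a circuit in distinguishing two distributions is the absolute difference of its acceptance probabilities under them. Put $s(\lambda)=\lambda^{\lceil\log_2\lambda\rceil}$.

A \emph{proof system} \citep{CR} is a polynomial time predicate $P$ such that a Boolean formula $\psi$ is unsatisfiable if and only if $P(\psi,\rho)$ holds for some string $\rho$, called a $P$-refutation of $\psi$. A system $Q$ \emph{simulates} $P$ if, whenever $P(\psi,\rho)$ holds, $\psi$ has a $Q$-refutation of length at most a fixed polynomial in $|\psi|+|\rho|$. A system is \emph{optimal} if it simulates every system.

We use the following conditions.
\begin{enumerate}[label={(A\arabic*)}]
\item Draw $\gamma$ from $\mathsf{Gen}(1^\lambda)$, $a,b$ uniformly from $\Zp\setminus\{0\}$, and $u,v$ uniformly from $\Zp$. For all large $\lambda$, no circuit of size $2s(\lambda)$ that is given $(\gamma,[a],[b],[au],[bv],[t])$ distinguishes the case $t=u+v$ from the case of $t$ uniform on $\Zp\setminus\{u+v\}$ with advantage above $1/20$.

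\item There are polynomial time algorithms $\mathsf{Prove}$ (randomized) and $\mathsf{Ver}$ (deterministic) with three properties.
\begin{itemize}
\item If $w$ satisfies a circuit $C$, then $\mathsf{Ver}(1^\lambda,C,\pi)$ accepts every output $\pi$ of $\mathsf{Prove}(1^\lambda,C,w)$.
\item If $\mathsf{Ver}(1^\lambda,C,\pi)$ accepts for some $\lambda$ and $\pi$, then $C$ is satisfiable.
\item For every polynomial $q$ and all large $\lambda$, if $w_0$ and $w_1$ satisfy a circuit $C$ of size at most $q(\lambda)$, then no circuit of size $2s(\lambda)$ distinguishes $\mathsf{Prove}(1^\lambda,C,w_0)$ from $\mathsf{Prove}(1^\lambda,C,w_1)$ with advantage above $1/20$.
\end{itemize}

\item A deterministic polynomial time algorithm estimates the acceptance probability of a given Boolean circuit, on uniform input, with additive error at most $1/20$.

\item There is no optimal proof system.
\end{enumerate}

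Condition A1 is the decisional linear assumption of \cite{BBS} for circuits of quasipolynomial size. Excluding the value $t=u+v$ changes the usual formulation by $1/p$ in total variation. Condition A2 asks for non-interactive witness indistinguishable proofs. \cite{GOS} constructed these from the decisional linear assumption, by a reduction that loses polynomial factors. Thus A1 and A2 both hold if, for some $\delta>0$, circuits of size $2^{\lambda^\delta}$ have advantage at most $2^{-\lambda^\delta}$ in the problem of A1. We list A2 separately so that our proofs use only the stated properties.

Condition A3 is the promise version of $\mathrm P=\mathrm{BPP}$. It holds if $\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$ \citep{IW}. Condition A4 is the conjecture that goes back to \cite{KP}.

\section{An exact sampler}
\label{sec_sampler}

A \emph{key} is a triple $k=(\gamma,[A],[B])$ with $A\in\Zp^{3\times5}$ and $B\in\Zp^{5\times3}$. It defines the subgroup
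\[
S_k=\{[\bm z]:\bm z\in\Zp^{1\times5},\ \bm zB=0\}\subseteq G^5 .
\]
Membership in $S_k$ can be tested in polynomial time, because $\bm zB=0$ if and only if $\prod_{i=1}^5e([z_i],[B_{ij}])=1$ for $j=1,2,3$. We call $k$ \emph{exact} if
\[
AB=0\qquad\text{and}\qquad\rank A+\rank B=5 .
\]
For an exact key the row space of $A$ is the left kernel of $B$. Hence
\begin{equation}
\label{eq_size}
S_k=\{[\bm rA]:\bm r\in\Zp^{1\times3}\},\qquad |S_k|=p^d,\qquad d=\rank A\in\{2,3\}.
\end{equation}
The vector $[\bm rA]$ can be computed from $\bm r$ and $[A]$ by group operations, and it is uniform on $S_k$ when $\bm r$ is uniform. Hiding the rank of a matrix in the exponent is a standard use of A1 \citep{NS}, and orthogonal subspaces in pairing groups appear in the work of \cite{OT}.

This does not yet give a relation with an FPAS. If $AB=0$ and both matrices have rank two, then $[\bm rA]$ ranges over only a fraction $1/p$ of $S_k$. Such keys cannot simply be rejected, since under A1 they are indistinguishable from exact ones.

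We therefore attach a certificate to the key. Given $k$ and a formula $\psi$, let $C_{k,\psi}$ be a circuit, built in polynomial time, that accepts $(A,B,w)$ exactly when at least one of the following holds:
\begin{enumerate}[label={(\roman*)}]
\item the matrices in $k$ are $[A]$ and $[B]$, with $AB=0$ and $\rank A+\rank B=5$;
\item $w$ satisfies $\psi$.
\end{enumerate}
Fix a proof system $P$. A string $x=(1^\lambda,\psi,\rho,k,\pi)$ is \emph{$P$-certified} if $k$ is a key, $P(\psi,\rho)$ holds, and $\mathsf{Ver}(1^\lambda,C_{k,\psi},\pi)$ accepts. This property is decidable in deterministic polynomial time. It implies that $C_{k,\psi}$ is satisfiable and $\psi$ is not. So \emph{the key of every $P$-certified string is exact}.

Define $R_P(x)=S_k$ if $x$ is $P$-certified, and let $R_P(x)$ consist of the empty string otherwise. Then $N_P(x)=|R_P(x)|$ belongs to $\#\mathrm P$. The following algorithm samples from $R_P(x)$.

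\begin{algorithm}[H]
\caption{The exact sampler for $R_P$ on input $x$}
\label{alg_exact}
\begin{algorithmic}[1]
\STATE If $x$ is not $P$-certified, return the empty string.
\STATE Draw independent uniform integers $r_1,r_2,r_3$ with $\lceil\log_2p\rceil$ bits each. Repeat until all three are less than $p$.
\STATE Return $[\bm rA]$, where $\bm r=(r_1,r_2,r_3)$.
\end{algorithmic}
\end{algorithm}

By \eqref{eq_size}, the output is exactly uniform on $R_P(x)$ for every $x$. Each trial in the second step succeeds with probability greater than $1/8$. Stopping after $O(\log(1/\delta))$ trials therefore gives an FPAS.

\section{Hardness of approximate counting}
\label{sec_hard}

The sampler works for every proof system. Our first theorem says that counting is hard for some of them.

\begin{theorem}
\label{thm_sep}
Suppose that (A1)--(A4) hold. Then there is a proof system $P$ with the following properties.
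\begin{enumerate}[label={(\arabic*)}]
\item The relation $R_P$ has an FPAS, and it can be sampled exactly uniformly in expected polynomial time on every input.
\item No randomized polynomial time algorithm approximates $N_P$ within a factor of two.
\end{enumerate}
In particular, $\#\mathrm P$ contains a problem that has an FPAS but no FPRAS.
\end{theorem}

Appendix~\ref{app_sep} contains the proof.

\begin{remark}
If $\psi$ were satisfiable, a satisfying assignment could be used to certify any key, and the certificate would reveal nothing about $d$. A circuit that recovers $d$ is therefore itself a refutation of $\psi$. If counting were easy for every $R_P$, these refutations would form an optimal proof system. Proving a disjunction with a second, artificial branch is a device of \cite{FLS}. The use of a false branch that is hard to refute, together with A4, is due to \cite{Ilango}.
\end{remark}

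\begin{remark}
Some unproved assumption is needed. If $R$ has an FPAS, then $\log_2N(x)$ is close to the entropy of the output of the sampler. Estimating the entropy of the output of a circuit up to an additive constant has statistical zero-knowledge proofs \citep{GSV}, and taking independent copies makes the error inverse polynomial. So any such separation implies that the class $\mathrm{SZK}$ contains a promise problem with no randomized polynomial time algorithm.
\end{remark}

\section{A rapidly mixing Gibbs sampler}
\label{sec_gibbs}

Algorithm~\ref{alg_exact} is tailored to the relation. We next show that the separation persists when sampling is done by the ordinary single-site Gibbs sampler, also known as Glauber dynamics, for the model \eqref{eq_ising}. Put $J_{ji}=J_{ij}$.

\begin{algorithm}[H]
\caption{One iteration of the Gibbs sampler from the state $\sigma$}
\label{alg_gibbs}
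\begin{algorithmic}[1]
\STATE Draw $i$ uniformly from $\{1,\dots,n\}$ and compute $\theta=h_i+\sum_{j\ne i}J_{ij}\sigma_j$.
\STATE Set $\sigma_i=1$ with probability $1/(1+2^{\theta})$, and set $\sigma_i=0$ otherwise.
\end{algorithmic}
\end{algorithm}

The \emph{mixing time} is the least number of iterations after which the chain is within total variation distance $1/4$ of $\mu$, from every initial state.

\begin{theorem}
\label{thm_ising}
Suppose that (A1)--(A4) hold, and let $0<\epsilon<1$. There is a class $\mathscr I$ of Ising models with the following properties, where $n$ denotes the number of spins.
\begin{enumerate}[label={(\arabic*)}]
\item Membership in $\mathscr I$ is decidable in deterministic polynomial time.
\item In every model of $\mathscr I$, each spin interacts with at most $n^\epsilon$ others, and $|h_i|,|J_{ij}|\le n^\epsilon$ for $i,j\ge1$.
\item For every model of $\mathscr I$, the mixing time of Algorithm~\ref{alg_gibbs} is at most $n^{1+\epsilon}$.
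\item No randomized polynomial time algorithm approximates $Z$ on $\mathscr I$ within a factor of $2^{n^{1-\epsilon}}$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app_ising}, rests on the two unconditional lemmas of Appendix~\ref{app_lemmas}.

\begin{remark}
The exponent $1-\epsilon$ cannot be replaced by $1$. Indeed, $\log_2Z$ is the entropy of $\mu$ in bits minus the mean of $H$. The entropy lies in $[0,n]$, and under (2) and (3) the mean can be estimated by the Gibbs sampler. Hence $Z$ can be approximated within a factor of $2^n$.
\end{remark}

Theorem~\ref{thm_ising} has a statistical form. Consider the linear model
\begin{equation}
\label{eq_reg}
\bm y\mid\bm\beta\sim N\bigl(\bm X\bm\beta,(\log2)^{-1}\bm I\bigr),\qquad
\beta_1,\dots,\beta_n\overset{\text{ind}}\sim\text{Bern}(1/2).
\end{equation}
The posterior is proportional to $2^{-\|\bm y-\bm X\bm\beta\|^2/2}$. Given $H$, choose $|J_{ij}|$ observations with squared residual $(\beta_i+\operatorname{sign}(J_{ij})\beta_j)^2$ for each $i<j$. Since $\beta_i^2=\beta_i$, these contribute $2\sum_{i<j}J_{ij}\beta_i\beta_j$ plus linear terms with integer coefficients. Further observations with squared residuals $\beta_i^2=\beta_i$ or $(1-\beta_i)^2=1-\beta_i$ adjust the linear terms, so that $\|\bm y-\bm X\bm\beta\|^2-2H(\bm\beta)$ is constant. The posterior is then $\mu$, and the marginal likelihood is an explicit multiple of $Z$. This gives the following corollary.

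\begin{corollary}
Under (A1)--(A4), for each $0<\epsilon<1$ there is a polynomial time decidable class of data sets for \eqref{eq_reg}, with entries in $\{0,\pm1\}$ and polynomially many observations, on which the Gibbs sampler for $\bm\beta$ has mixing time at most $n^{1+\epsilon}$, but no randomized polynomial time algorithm approximates the marginal likelihood within a factor of $2^{n^{1-\epsilon}}$.
\end{corollary}

\section{Discussion}
\label{sec_disc}

Under standard conjectures, some structural hypothesis such as self-reducibility is necessary for reducing counting to sampling. This remains true when the sampler is exact and works on every input. It also remains true when the sampler is the Gibbs sampler, so rapid mixing for a posterior does not by itself make its marginal likelihood computable.

Several questions remain. The relation in Theorem~\ref{thm_sep} is artificial, and the proof does not name the system $P$: any system that is not simulated by the system $Q$ of Appendix~\ref{app_sep} will do. We do not know a natural counting problem with the same behavior, or whether A4 can be removed. Condition A1 fails for quantum circuits, so our results say nothing about quantum counting algorithms. Finally, we have not proved Theorem~\ref{thm_ising} with bounded degrees and coefficients, or with mixing time $O(n\log n)$.

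\appendix
\renewcommand{\thesubsection}{\Alph{subsection}}
\section*{Appendices}

\subsection{Proof of Theorem \ref{thm_sep}}
\label{app_sep}

Part (1) was shown in section~\ref{sec_sampler} for every $P$. For part (2), we first define the distributions of keys that we need.

For $(i,j)\in\{(2,3),(2,2),(3,2)\}$, let $\mathcal O_{ij}$ be the set of pairs $(A,B)$ with $AB=0$, $\rank A=i$ and $\rank B=j$. Let $E_i$ be the $3\times5$ matrix with ones in positions $(1,1),\dots,(i,i)$ and zeros elsewhere. Let $E'_j$ be the $5\times3$ matrix with ones in positions $(5,1),\dots,(6-j,j)$ and zeros elsewhere. Then $(E_i,E'_j)\in\mathcal O_{ij}$, because $i+j\le5$. The transformations
\begin{equation}
\label{eq_action}
(A,B)\mapsto(LAU,\,U^{-1}BL'),\qquad L,L'\in\mathrm{GL}_3(\Zp),\quad U\in\mathrm{GL}_5(\Zp),
\end{equation}
act transitively on $\mathcal O_{ij}$. To see this, take any $(A,B)\in\mathcal O_{ij}$. Choose an invertible $U$ whose first $i$ rows span the row space of $A$ and whose first $5-j$ rows span the left kernel of $B$. Then $AU^{-1}=LE_i$ and $UB=E'_jL'$ for some invertible $L$ and $L'$. Consequently, applying \eqref{eq_action} with independent uniform $L,L',U$ to any element of $\mathcal O_{ij}$ gives a uniform element.

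Let $\mathcal K_{ij}$ be the distribution of the key $(\gamma,[A],[B])$ when $\gamma$ is drawn from $\mathsf{Gen}(1^\lambda)$ and $(A,B)$ is uniform on $\mathcal O_{ij}$. With fair bits, we draw $L,L',U$ by rejection sampling, and use the identity matrix if polynomially many trials fail. This always gives a pair in $\mathcal O_{ij}$, and it introduces an error of at most $2^{-\lambda}$ in total variation.

For $d\in\{2,3\}$ and $|\psi|\le\lambda$, let $\mathcal D_d(\lambda,\psi)$ be the output distribution of the following polynomial time procedure. Draw $k$ from $\mathcal K_{d,5-d}$ in the way just described, keeping $A$ and $B$. Compute $\pi=\mathsf{Prove}(1^\lambda,C_{k,\psi},(A,B,0))$. Return $(k,\pi)$, padded to a fixed length.

\begin{lemma}
\label{lem_hybrid}
Under (A1) and (A2), there is a constant $\lambda_0$ with the following property. If $\lambda\ge\lambda_0$, $|\psi|\le\lambda$ and $\psi$ is satisfiable, then no circuit of size at most $s(\lambda)$ distinguishes $\mathcal D_2(\lambda,\psi)$ from $\mathcal D_3(\lambda,\psi)$ with advantage above $1/4$.
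\end{lemma}

\begin{proof}
Let $w$ satisfy $\psi$, and let $D$ be a circuit of size at most $s(\lambda)$. Write $\mathcal H_{ij}$ for the distribution of $(k,\pi)$ when $k\sim\mathcal K_{ij}$ and $\pi=\mathsf{Prove}(1^\lambda,C_{k,\psi},(0,0,w))$. We bound the advantage of $D$ between consecutive terms of the sequence
\[
\mathcal D_2(\lambda,\psi),\quad\mathcal H_{23},\quad\mathcal H_{22},\quad\mathcal H_{32},\quad\mathcal D_3(\lambda,\psi).
\]

In the first and last steps, condition on $(\gamma,A,B)$. The two proofs then come from two satisfying assignments of the same circuit, whose size is at most a fixed polynomial in $\lambda$. By A2, each of these steps has advantage at most $1/20+O(2^{-\lambda})$.

For the middle steps, a challenge from A1 gives $[M]$, where
\[
M=\begin{pmatrix}a&0&1\\0&b&1\\au&bv&t\end{pmatrix},\qquad\det M=ab(t-u-v).
\]
So $M$ has rank two if $t=u+v$, and rank three otherwise. Moreover,
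\[
(E_2,E'_3M)\in\mathcal O_{2,\rank M},\qquad(ME_3,E'_2)\in\mathcal O_{\rank M,2}.
\]
Apply a uniform transformation \eqref{eq_action} to one of these pairs. The resulting key can be computed from $[M]$, since its exponents are known affine functions of the entries of $M$. Attach a proof computed from $w$. According to the rank of $M$, the result has distribution $\mathcal H_{22}$ or $\mathcal H_{23}$ for the first pair, and $\mathcal H_{22}$ or $\mathcal H_{32}$ for the second, up to an error of $2^{-\lambda}$.

Follow this computation by $D$, with $\psi$, $w$ and the best choice of random bits built in. We obtain a circuit of size $s(\lambda)+\lambda^{O(1)}$, which is at most $2s(\lambda)$ for large $\lambda$. By A1, each middle step has advantage at most $1/20+O(2^{-\lambda})$.

The total is $1/5+O(2^{-\lambda})$. None of the polynomial bounds depends on $\psi$, $w$ or $D$, so a single $\lambda_0$ suffices.
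\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sep}]
Define a predicate $Q$ that accepts two kinds of refutation of $\psi$.
\begin{enumerate}[label={(\roman*)}]
\item The string of $2^{|\psi|}$ ones is accepted if exhaustive search shows that $\psi$ is unsatisfiable.
\item A pair $(1^\lambda,D)$, where $\lambda\ge\max(\lambda_0,|\psi|)$ and $D$ is a circuit of size at most $s(\lambda)$, is accepted if $\hat\alpha_3-\hat\alpha_2>1/2$. Here $\hat\alpha_d$ is the estimate of the probability that $D$ accepts a draw from $\mathcal D_d(\lambda,\psi)$. It is obtained by applying the algorithm of A3 to the composition of $D$ with the sampling procedure.
\end{enumerate}
The predicate is decidable in time polynomial in the total length of $\psi$ and the refutation. Every unsatisfiable formula has a refutation of the first kind. If a refutation of the second kind is accepted, then $D$ has advantage greater than $1/2-2/20>1/4$, so $\psi$ is unsatisfiable by Lemma~\ref{lem_hybrid}. Thus $Q$ is a proof system. By A4, there is a proof system $P$ that $Q$ does not simulate.

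Suppose that a randomized polynomial time algorithm approximates $N_P$ within a factor of two. Since $p\ge5$, we have $2p^2<p^3/2$. By \eqref{eq_size}, the algorithm therefore determines $d$ from any $P$-certified string with probability at least $3/4$. A majority vote raises this probability to $0.99$.

Let $\rho$ be any $P$-refutation of a formula $\psi$. Put $\lambda=|\psi|+|\rho|+\lambda_1$, where $\lambda_1\ge\lambda_0$ is a constant to be chosen. For every $(k,\pi)$ in the support of $\mathcal D_d(\lambda,\psi)$, the string $(1^\lambda,\psi,\rho,k,\pi)$ is $P$-certified and $\rank A=d$. Run the algorithm on this string, and accept if it reports $d=3$. The acceptance probability under $\mathcal D_3(\lambda,\psi)$ exceeds that under $\mathcal D_2(\lambda,\psi)$ by at least $0.98$. By averaging, the same is true for some fixed choice of its random bits.

Building in these bits, together with $\lambda$, $\psi$ and $\rho$, gives a circuit $D$ of size at most $\lambda^c$, where $c$ depends only on the algorithm. Take $\lambda_1\ge2^c$, so that $\lambda^c\le s(\lambda)$. Then $\hat\alpha_3-\hat\alpha_2\ge0.88$, and $(1^\lambda,D)$ is a $Q$-refutation of $\psi$ of length polynomial in $|\psi|+|\rho|$. Hence $Q$ simulates $P$, which is a contradiction.
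\end{proof}

\subsection{Two Lemmas}
\label{app_lemmas}

Two binary vectors are \emph{adjacent} if they differ in one coordinate. For a set $\Omega$ of binary vectors of equal length and $F:\Omega\to\mathbb R$, let $\mathcal E_\Omega(F)$ be the sum of $(F(\xi)-F(\xi'))^2$ over unordered adjacent pairs in $\Omega$. We say that $\Omega$ has \emph{Poincar\'e constant at most $\Lambda$} if for every $F$ there is a number $\bar F$ with
\[
\sum_{\xi\in\Omega}(F(\xi)-\bar F)^2\le\Lambda\,\mathcal E_\Omega(F).
\]
For a full cube this holds with $\Lambda=1/2$ and $\bar F$ the mean, by the Efron--Stein inequality.

A formula in conjunctive normal form is \emph{$\Delta$-sparse} if each clause has at most five literals, on distinct variables, and each variable occurs in at most $\Delta$ clauses. The first lemma turns a random walk on a set into single-bit moves between the solutions of such a formula. It follows the compute and uncompute scheme of \cite{Bennett}.

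\begin{lemma}
\label{lem_cnf}
Let $S\subseteq\{0,1\}^m$. Suppose we are given a point $y_0\in S$, a circuit $\chi$ that decides membership in $S$, and a circuit $\Theta:\{0,1\}^m\times\{0,1\}^\ell\to\{0,1\}^m$ such that
\begin{enumerate}[label={(\alph*)}]
\item $\Theta(y,r)\in S$ and $\Theta(\Theta(y,r),r)=y$ for all $y\in S$ and all $r$;
\item for all $y,y'\in S$, at least $2^\ell/(2|S|)$ values of $r$ satisfy $\Theta(y,r)=y'$.
\end{enumerate}
There is an absolute constant $\Delta$ such that one can compute, in polynomial time, a $\Delta$-sparse formula $\varphi$, one of its solutions, and an integer $\kappa$ with the following properties. The solution set $\Omega$ of $\varphi$ has $\kappa2^\ell|S|$ elements and Poincar\'e constant at most $42\kappa^2$. Also, $\kappa$ is at most twice the number of variables of $\varphi$.
\end{lemma}

\begin{proof}
By inserting copying gates, we may assume that in each circuit every gate has at most two inputs, every wire feeds at most two gates, and the outputs are distinct gate outputs.

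Introduce wires $r$, $y$ and $y'$. Let $c,c',z,z'$ be the blocks of non-input wires of four circuits that compute $\chi(y)$, $\chi(y')$, $\Theta(y,r)$ and $\Theta(y',r)$, respectively. We use three kinds of constraint, each involving at most three wires.
\begin{itemize}
\item The \emph{gate constraint} of a wire in $c,c',z,z'$ says that it equals the value of its gate. The gate constraint of $y'_i$ says that it equals the $i$th output in $z$. That of $y_i$ says that it equals the $i$th output in $z'$.
\item The two \emph{acceptance constraints} say that the outputs in $c$ and $c'$ equal one.
\item The \emph{zero constraint} of a wire says that it equals zero.
\end{itemize}

We now define sets of constraints $\mathcal C_0,\dots,\mathcal C_{2T}$. List the wires of $z,y',c',z'$ in this order, with each block in an order of evaluation. Let $\mathcal C_0$ consist of the gate constraints and the acceptance constraint of $c$, and the zero constraints of the listed wires. Go through the list. For each wire, remove its zero constraint in one step and add its gate constraint in the next. After that, add the acceptance constraint of $c'$ and the gate constraints of $y$, one per step. The resulting set $\mathcal C_T$ consists of all gate and acceptance constraints, so it is unchanged when primed and unprimed wires are exchanged. For $t<T$, define $\mathcal C_{2T-t}$ from $\mathcal C_t$ by this exchange. Consecutive sets differ in exactly one constraint, and each constraint is present during at most two intervals of time.

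The variables of $\varphi$ are the wires and clock bits $\tau_1,\dots,\tau_{2T}$. The clauses $\tau_t\vee\neg\tau_{t+1}$ force the clock to be a string of $t$ ones followed by zeros, for some time $t$. Suppose that a constraint is present during a maximal interval $[t_1,t_2]$. For each assignment of its wires that violates it, include the clause
\[
(\text{the wires differ from this assignment})\vee\neg\tau_{t_1}\vee\tau_{t_2+1},
\]
omitting any clock literal whose index is out of range. Each wire belongs to boundedly many constraints, and each clock bit marks an end of just one interval. Hence $\varphi$ is $\Delta$-sparse for an absolute constant $\Delta$. Its solutions are the pairs consisting of a time $t$ and an assignment of the wires that satisfies $\mathcal C_t$. One solution has $t=0$, $y=y_0$ and $r=0$.

For $t\le T$, the set $\mathcal C_t$ forces $y\in S$. Given $(y,r)\in S\times\{0,1\}^\ell$, it determines all other wires, with one exception. When a listed wire has lost its zero constraint and has not yet received its gate constraint, it occurs in no constraint of $\mathcal C_t$ and may take either value. The last $m+1$ constraints that were added hold automatically, by (a). Thus the solutions with $t\le T$ and a given $(y,r)$ form a connected set under adjacency, with one element at time $0$ and one at time $T$. The size of this set does not depend on $(y,r)$. The same is true for $t\ge T$ and a given $(y',r)$, and the two descriptions meet at time $T$ through $y'=\Theta(y,r)$.

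Therefore $\Omega$ is a disjoint union of connected sets $\Gamma(y,r)$, indexed by $S\times\{0,1\}^\ell$. They have a common size $\kappa$, equal to $2T+1$ plus twice the length of the list. This gives the formula for $|\Omega|$ and the bound on $\kappa$.

Fix $F:\Omega\to\mathbb R$ and write $\mathcal E=\mathcal E_\Omega(F)$. Let $F_0(y,r)$ be the value of $F$ at the solution of time $0$ labeled $(y,r)$. Let $F_1(y',r)$ be its value at the solution of time $2T$ labeled $(y',r)$. Denote their averages over $r$ by $\bar F_0(y)$ and $\bar F_1(y')$. No constraint of $\mathcal C_0$ or $\mathcal C_{2T}$ involves $r$, so the inequality for the cube gives
\begin{equation}
\label{eq_cube}
\sum_{y,r}(F_0(y,r)-\bar F_0(y))^2+\sum_{y',r}(F_1(y',r)-\bar F_1(y'))^2\le\mathcal E .
\end{equation}
By the Cauchy--Schwarz inequality along a path,
\begin{equation}
\label{eq_track}
(F(\xi)-F(\xi'))^2\le\kappa\,\mathcal E_{\Gamma(y,r)}(F)\quad\text{for }\xi,\xi'\in\Gamma(y,r),
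\qquad\sum_{y,r}\mathcal E_{\Gamma(y,r)}(F)\le\mathcal E .
\end{equation}
The map $(y,r)\mapsto(\Theta(y,r),r)$ is a bijection of $S\times\{0,1\}^\ell$. Hence \eqref{eq_cube} and \eqref{eq_track} imply
\[
\sum_{y,r}\bigl(\bar F_0(y)-\bar F_1(\Theta(y,r))\bigr)^2\le3(1+\kappa)\mathcal E\le6\kappa\mathcal E .
\]
Let $\bar F$ be the average of $\bar F_1$ over $S$. By (b) and Jensen's inequality, the left side is at least $2^{\ell-1}\sum_y(\bar F_0(y)-\bar F)^2$. So $\sum_{y,r}(\bar F_0(y)-\bar F)^2\le12\kappa\mathcal E$. Finally, for $\xi\in\Gamma(y,r)$, pass from $F(\xi)$ to $\bar F$ through $F_0(y,r)$ and $\bar F_0(y)$. This gives
\[
\sum_{\xi\in\Omega}(F(\xi)-\bar F)^2\le3\kappa(\kappa\mathcal E+\mathcal E+12\kappa\mathcal E)\le42\kappa^2\mathcal E. \qedhere
\]
\end{proof}

The second lemma replaces the clauses by pairwise interactions. Auxiliary variables are a standard way of reducing the degree of an energy function \citep{BH}. Here they must also create neither traps nor high barriers.

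\begin{lemma}
\label{lem_ising}
Fix $\Delta$. Let $\varphi$ be a $\Delta$-sparse formula whose solution set $\Omega$ has Poincar\'e constant at most $\Lambda\ge1$. From $\varphi$ and a solution $\xi^*$, one can compute in polynomial time an Ising model on $n$ spins, with $n$ larger than the number of variables of $\varphi$, such that
\[
|\Omega|\le Z\le\tfrac43|\Omega| .
\]
Its coefficients are at most $n^{O(1)}$ in absolute value, and its Gibbs sampler has spectral gap at least $\Lambda^{-1}n^{-O(1)}$. The implied constants depend only on $\Delta$.
\end{lemma}

\begin{proof}
Order the literals in each clause. Let $L_{ji}(\xi)\in\{0,1\}$ be the value of the $i$th literal of clause $j$, which is an affine function of the assignment $\xi$. The spins are $\sigma=(\xi,a,f)$. There is one latent spin $a_{ji}$ for each literal of each clause, and $f$ is a single further spin. We say that a literal is \emph{marked} if $a_{ji}=1$, and we put $\nu_j=\sum_ia_{ji}$.

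For $\xi\in\Omega$, let $a(\xi)$ mark precisely the first true literal of each clause. We call $(\xi,a(\xi),0)$ a \emph{ground state}. Put $a^*=a(\xi^*)$, and let $\operatorname{dist}(\xi,a)$ be the Hamming distance from $(\xi,a)$ to $(\xi^*,a^*)$. This is also an affine function. With $q(u)=(u-1)(u-2)/2$, define the drift function
\begin{align*}
V&=V_0+f\bigl(1+W_1\operatorname{dist}(\xi,a)\bigr)+W_2\sum_jq(\nu_j+f)+W_3\sum_{j,i}a_{ji}(1-L_{ji}),\\
V_0&=\sum_j\Bigl[1+\sum_ia_{ji}\Bigl(2\sum_{i'<i}L_{ji'}-1\Bigr)\Bigr],
\end{align*}
where $W_1=2\Delta+2$, $W_2=nW_1+2$ and $W_3=W_2+W_1+2$. On binary vectors, $V$ is a multilinear polynomial of degree two with integer coefficients. It vanishes at ground states.

We claim that every other state $\sigma$ has an adjacent state $\sigma^-$ with
\begin{equation}
\label{eq_drift}
V(\sigma^-)\le V(\sigma)-1 .
\end{equation}
Note that $q(0)=1$, $q(1)=q(2)=0$ and $q(u-1)-q(u)=2-u$. Also, removing a mark raises $V_0$ by at most one. In each case below we assume that the earlier cases do not apply.

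\textbf{Case 1}: a false literal is marked. Remove this mark. Then $V$ changes by at most $1+W_1+W_2-W_3<0$.

\textbf{Case 2}: $\nu_j\ge2$ for some $j$. Remove the last mark of clause $j$. An earlier literal is marked and hence true, so $V_0$ decreases. If $f=0$, no other term increases. If $f=1$, the other terms change by at most $W_1-W_2<0$.

\textbf{Case 3}: $f=0$ and $\nu_j=0$ for some $j$. Set $f=1$. All the terms $q(\nu_j+f)$ become zero, so $V$ changes by at most $1+nW_1-W_2<0$.

\textbf{Case 4}: $f=0$. Now each clause has exactly one mark, on a true literal, so $\xi\in\Omega$. Since $\sigma$ is not a ground state, the first true literal of some clause is unmarked. Mark it. Then $V_0$ decreases by one, and the other terms remain zero.

\textbf{Case 5}: $f=1$. Make the first of the following moves that applies. Each keeps the terms with coefficients $W_2$ and $W_3$ equal to zero.
\begin{itemize}
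\item If some mark is absent from $a^*$, remove it. The change in $V$ is at most $1-W_1$.
\item If $\xi\ne\xi^*$, flip a variable on which they differ. No literal of this variable is marked, because marked literals are now true under both $\xi$ and $\xi^*$. The change is at most $2\Delta-W_1$.
\item If $a\ne a^*$, add a missing mark of $a^*$. The change is $-1-W_1$.
\item Otherwise set $f=0$. The change is $-1$.
\end{itemize}
Since $V$ is integer valued, this proves \eqref{eq_drift}.

Put $b=\lceil\log_2(4n)\rceil$, $H=bV$ and $\omega(\sigma)=2^{-H(\sigma)}$. Then $\omega(\sigma)\le\omega(\sigma^-)/(4n)$, and each state equals $\sigma^-$ for at most $n$ states $\sigma$. So, for every nonnegative function $\Phi$,
\begin{equation}
\label{eq_push}
\sum_{\sigma\text{ not ground}}\omega(\sigma)\Phi(\sigma^-)\le\frac14\sum_\sigma\omega(\sigma)\Phi(\sigma).
\end{equation}
Taking $\Phi=1$ gives $0\le Z-|\Omega|\le Z/4$, which is the bound on $Z$.

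To bound the spectral gap we compare Dirichlet forms along paths, as in \cite{DSC}. For $F:\{0,1\}^n\to\mathbb R$, let
\[
\mathcal Q(F)=\sum\min(\omega(\sigma),\omega(\sigma'))\,(F(\sigma)-F(\sigma'))^2 ,
\]
where the sum is over unordered adjacent pairs. The Dirichlet form of the Gibbs sampler is at least $\mathcal Q(F)/(2nZ)$.

Let $\xi,\xi'\in\Omega$ differ only in the variable $v$. We join their ground states as follows. First consider each clause whose mark is on a literal of $v$. Mark its first true literal under $\xi'$, which is also true under $\xi$, and then remove the old mark. Next flip $v$. Finally consider each clause whose first true literal under $\xi'$ is a literal of $v$. Mark that literal, and then remove the old mark. No other clause changes its first true literal.

This path has at most $2\Delta+1$ steps. Along it, $f=0$, every marked literal is true, and each $\nu_j$ is one or two. Hence $V=V_0$. Only the clauses containing $v$ contribute to $V_0$, and each contributes at most $1+2\cdot7=15$. Thus $\omega\ge(8n)^{-15\Delta}$ on the path. The assignment component of every state on the path is $\xi$ or $\xi'$, so any edge of the cube lies on at most $n$ such paths.

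Identify the ground states with $\Omega$. By the Cauchy--Schwarz inequality and the assumption on $\Omega$, there is a number $\bar F$ such that
\[
\Sigma_0:=\sum_{\sigma\text{ ground}}(F(\sigma)-\bar F)^2\le\Lambda(2\Delta+1)\,n\,(8n)^{15\Delta}\,\mathcal Q(F).
\]
Let $\Sigma_1$ be the sum of $\omega(\sigma)(F(\sigma)-\bar F)^2$ over the other states. The edges $\{\sigma,\sigma^-\}$ are distinct, and $\sigma$ is the endpoint of smaller weight. Passing through $F(\sigma^-)$ and using \eqref{eq_push}, we get
\[
\Sigma_1\le2\mathcal Q(F)+\tfrac12(\Sigma_0+\Sigma_1).
\]
It follows that
\[
Z\operatorname{Var}_\mu(F)\le\Sigma_0+\Sigma_1\le4\mathcal Q(F)+2\Sigma_0\le\Lambda n^{O(1)}\mathcal Q(F),
\]
which gives the bound on the spectral gap.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ising}}
\label{app_ising}

\begin{proof}
Let $P$ be as in Theorem~\ref{thm_sep}, and let $x$ be a $P$-certified string with key $k$. We apply Lemma~\ref{lem_cnf} to $S=S_k$, with $y_0$ the identity of $G^5$ and $\chi$ the pairing test. Put $\ell=3(\lceil\log_2p\rceil+3)$. Read $r\in\{0,1\}^\ell$ as a vector $\bm r$ of three integers, and for $y\in G^5$ define
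\[
\Theta(y,r)=[\bm rA]\cdot y^{-1}.
\]
The circuit may behave arbitrarily on other strings $y$. Condition (a) is immediate. Each of the three integers takes every residue modulo $p$ with probability at least $7/(8p)$. Since $(7/8)^3>1/2$, condition (b) follows from \eqref{eq_size}.

Now apply Lemma~\ref{lem_ising} to the resulting formula. We obtain, in time polynomial in $|x|$, an Ising model whose normalizing constant lies between $\kappa2^\ell p^d$ and $\frac43\kappa2^\ell p^d$. In front of its spins, place $2|x|+2$ isolated spins whose fields $h_i\in\{0,1\}$ spell a self-delimiting encoding of $x$. Call the result a \emph{block}, and let $n_1$ be its number of spins. Its normalizing constant $Z_1$ satisfies
\begin{equation}
\label{eq_block}
\zeta p^d\le Z_1\le\tfrac43\zeta p^d ,
\end{equation}
where $\zeta$ is a positive rational number computable from $x$ in polynomial time.

By the two lemmas and the tensorization of variance, there is an absolute constant $C\ge1$ such that $n_1^C$ bounds the absolute values of the coefficients of the block, the inverse spectral gap of its Gibbs sampler, and $\log(1/\mu_{\min})$. Here $\mu_{\min}$ is the smallest probability of a state of the block. The Gibbs kernel is an average of orthogonal projections, so its eigenvalues are nonnegative. The standard spectral bound \citep[Section 12.2]{LP} then shows that, after $t$ updates from any state, a block is within total variation distance
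\begin{equation}
\label{eq_tv}
\exp\bigl(n_1^C-t\,n_1^{-C}\bigr)
\end{equation}
of its stationary distribution.

Let $c=\lceil3C/\epsilon\rceil$. Define $H_x$ to be the model consisting of $K=n_1^c$ disjoint copies of the block. It has $n=n_1^{c+1}$ spins, and $n^\epsilon\ge n_1^{3C}$. Let $\mathscr I$ consist of the models $H_x$ for all $P$-certified $x$ longer than a constant, which is fixed below.

To decide membership in $\mathscr I$, read $x$ from the first fields, check its length and that it is $P$-certified, rebuild $H_x$, and compare. This proves (1). Degrees and coefficients are at most $n_1^C\le n^\epsilon$, which proves (2).

For (3), run the Gibbs sampler for $\lfloor n^{1+\epsilon}\rfloor$ iterations. The number of updates received by a given block is binomial, with mean at least $n_1^{3C}$. By Chernoff's bound, it is less than $n_1^{3C}/2$ with probability at most $\exp(-n_1^{3C}/8)$. Given the sequence of selected blocks, the blocks evolve independently. By \eqref{eq_tv}, the total variation distance to stationarity is therefore at most
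\[
K\exp\bigl(-n_1^{3C}/8\bigr)+K\exp\bigl(n_1^C-n_1^{2C}/2\bigr).
\]
Since $n_1>|x|$, this is at most $1/4$ once $|x|$ exceeds a suitable constant.

For (4), note that $Z=Z_1^K$. By \eqref{eq_block}, the possible values of $Z$ for $d=3$ exceed those for $d=2$ by a factor of at least $(3p/4)^K>3^K$. Also $K=n/n_1\ge2n^{1-\epsilon}$. An approximation of $Z$ within a factor of $2^{n^{1-\epsilon}}\le2^{K/2}$ thus determines $d$, and hence $N_P(x)=p^d$. The finitely many shorter certified strings can be handled by a table, and $N_P(x)=1$ on all remaining strings. So a randomized polynomial time algorithm for this approximation would compute $N_P$, contrary to Theorem~\ref{thm_sep}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bennett(1973)]{Bennett}
Bennett, C.~H. (1973). Logical reversibility of computation. \emph{IBM Journal of Research and Development}, 17:525--532.

\bibitem[Block and Shetty(2026)]{BS}
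Block, A. and Shetty, A. (2026). Partition function estimation under bounded $f$-divergence. arXiv:2602.23535.

\bibitem[Bogdanov et~al.(2008)]{BMV}
Bogdanov, A., Mossel, E., and Vadhan, S. (2008). The complexity of distinguishing Markov random fields. In \emph{APPROX/RANDOM 2008}, pages 331--342.

\bibitem[Boneh et~al.(2004)]{BBS}
Boneh, D., Boyen, X., and Shacham, H. (2004). Short group signatures. In \emph{CRYPTO 2004}, pages 41--55.

\bibitem[Boneh and Franklin(2003)]{BF}
Boneh, D. and Franklin, M. (2003). Identity-based encryption from the Weil pairing. \emph{SIAM Journal on Computing}, 32:586--615.

\bibitem[Boros and Hammer(2002)]{BH}
Boros, E. and Hammer, P.~L. (2002). Pseudo-Boolean optimization. \emph{Discrete Applied Mathematics}, 123:155--225.

\bibitem[Chib(1995)]{Chib}
Chib, S. (1995). Marginal likelihood from the Gibbs output. \emph{Journal of the American Statistical Association}, 90:1313--1321.

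\bibitem[Cook and Reckhow(1979)]{CR}
Cook, S.~A. and Reckhow, R.~A. (1979). The relative efficiency of propositional proof systems. \emph{Journal of Symbolic Logic}, 44:36--50.

\bibitem[Diaconis and Saloff-Coste(1993)]{DSC}
Diaconis, P. and Saloff-Coste, L. (1993). Comparison theorems for reversible Markov chains. \emph{Annals of Applied Probability}, 3:696--730.

\bibitem[Dyer et~al.(2004)]{DGJ}
Dyer, M., Goldberg, L.~A., and Jerrum, M. (2004). Counting and sampling $H$-colourings. \emph{Information and Computation}, 189:1--16.

\bibitem[Dyer and Greenhill(1999)]{DG}
Dyer, M. and Greenhill, C. (1999). Random walks on combinatorial objects. In \emph{Surveys in Combinatorics 1999}, pages 101--136. Cambridge University Press.

\bibitem[Feige et~al.(1999)]{FLS}
Feige, U., Lapidot, D., and Shamir, A. (1999). Multiple noninteractive zero knowledge proofs under general assumptions. \emph{SIAM Journal on Computing}, 29:1--28.

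\bibitem[Gelman and Meng(1998)]{GM}
Gelman, A. and Meng, X.-L. (1998). Simulating normalizing constants: from importance sampling to bridge sampling to path sampling. \emph{Statistical Science}, 13:163--185.

\bibitem[Goldreich et~al.(1999)]{GSV}
Goldreich, O., Sahai, A., and Vadhan, S. (1999). Can statistical zero knowledge be made non-interactive? or On the relationship of SZK and NISZK. In \emph{CRYPTO 1999}, pages 467--484.

\bibitem[Groth et~al.(2012)]{GOS}
Groth, J., Ostrovsky, R., and Sahai, A. (2012). New techniques for noninteractive zero-knowledge. \emph{Journal of the ACM}, 59(3), Article 11.

\bibitem[Ilango(2025)]{Ilango}
Ilango, R. (2025). G\"odel in cryptography: effectively zero-knowledge proofs for NP with no interaction, no setup, and perfect soundness. \emph{Electronic Colloquium on Computational Complexity}, TR25-095.

\bibitem[Impagliazzo and Wigderson(1997)]{IW}
Impagliazzo, R. and Wigderson, A. (1997). P = BPP if E requires exponential circuits: derandomizing the XOR lemma. In \emph{STOC 1997}, pages 220--229.

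\bibitem[Jerrum et~al.(1986)]{JVV}
Jerrum, M.~R., Valiant, L.~G., and Vazirani, V.~V. (1986). Random generation of combinatorial structures from a uniform distribution. \emph{Theoretical Computer Science}, 43:169--188.

\bibitem[Kraj\'{\i}\v{c}ek and Pudl\'ak(1989)]{KP}
Kraj\'{\i}\v{c}ek, J. and Pudl\'ak, P. (1989). Propositional proof systems, the consistency of first order theories and the complexity of computations. \emph{Journal of Symbolic Logic}, 54:1063--1079.

\bibitem[Levin and Peres(2017)]{LP}
Levin, D.~A. and Peres, Y. (2017). \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society.

\bibitem[Naor and Segev(2009)]{NS}
Naor, M. and Segev, G. (2009). Public-key cryptosystems resilient to key leakage. In \emph{CRYPTO 2009}, pages 18--35.

\bibitem[Okamoto and Takashima(2009)]{OT}
Okamoto, T. and Takashima, K. (2009). Hierarchical predicate encryption for inner-products. In \emph{ASIACRYPT 2009}, pages 214--231.

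\bibitem[Risteski and Vuong(2026)]{RV}
Risteski, A. and Vuong, T.-D. (2026). A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752.

\bibitem[Sinclair and Jerrum(1989)]{SJ}
Sinclair, A. and Jerrum, M. (1989). Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation}, 82:93--133.

\bibitem[\v{S}tefankovi\v{c} et~al.(2009)]{SVV}
\v{S}tefankovi\v{c}, D., Vempala, S., and Vigoda, E. (2009). Adaptive simulated annealing: a near-optimal connection between sampling and counting. \emph{Journal of the ACM}, 56(3), Article 18.

\end{thebibliography}
\end{document}
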